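# First-Order Separation Logic with Lists Is Decidable When Wands Have Positive Consequents

Claude

*Autonomous unpublished manuscript*

**Abstract.** On heaps with one record field, separation logic with the magic wand is undecidable once it has first-order quantifiers or the list segment predicate ls. We show that both results depend on negation in the consequent of a wand. If consequents are positive, satisfiability and entailment are decidable under the standard semantics, and are Tower-complete. This holds with lists, arbitrary quantifier alternation, arbitrarily nested wands, and unrestricted negation everywhere else. The proof eliminates the wand in favour of monadic second-order logic. The quantifier-free case is PSpace-complete, whereas allowing negated points-to atoms in one consequent restores undecidability. We also solve the two problems left open by Demri, Lozes and Mansutti: satisfiability is PSpace-complete for SL(−∗, ls), and it is decidable for the septraction fragment of Thakur, Breck and Reps.

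## 1 Introduction

The magic wand −∗ of separation logic [11, 16] is used to write weakest preconditions and to describe partly traversed data structures. It is also a main source of undecidability. On heaps with one record field, first-order separation logic is decidable without the wand, but as expressive as weak second-order logic with it [1]. Two variables suffice for this, even without the separating conjunction ∗ [5]. Demri, Lozes and Mansutti [7] proved that the quantifier-free logic SL(∗, −∗, ls) is undecidable as well.

Three ways of recovering decidability are known.

- One can restrict the extensions or the quantifiers. Decidable fragments are obtained when antecedents have bounded size [1], when there is one quantified variable [6], or when formulae are prenex and have no lists [8]. Mansutti [13] combines one quantified variable with a restricted use of reachability.
- One can guard the connectives. Matheja, Pagel and Zuleger [14] treat rich inductive predicates over several fields. Their formulae are quantifier-free, exclude ⊤, and guard every negation and every wand.
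- One can change the semantics. In the quantifier-free strong-separation logic of Pagel and Zuleger [15], composed heaps may share only the values of program variables.

None of these logics has lists, quantifiers and nested wands together, although verification conditions use all three. For example, a call to a procedure with contract Pre, Post gives the precondition

∃z̄ (Pre ∗ ∀ȳ (Post −∗ ψ)).

This rule introduces no negation to the right of the wand. The backward rules for allocation and mutation introduce none either. The known undecidability proofs do put negation there.

**Our contribution.** We prove that this difference is decisive. Let SL_pc be first-order separation logic with reachability predicates in which the consequents of wands are positive. Negation is unrestricted outside wands and in their antecedents. In those positions we also allow every predicate definable in counting monadic second-order logic (CMSO).

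Our main result is that SL_pc translates effectively into CMSO, and is therefore decidable (Corollary 3.9). We prove this for a larger, semantically defined class of *tame* formulae, and membership in that class is decidable too (Theorem 3.7). The key observation is that a counterexample to a tame wand needs only boundedly many connected components, although it may need arbitrarily many cells. The restriction is sharp: one wand with negated points-to atoms in its consequent gives undecidability (Theorem 3.10).

The conclusion of [7] asks for the decidability status of two fragments. The first is the fragment with septraction for which Thakur, Breck and Reps [18] gave a semi-decision procedure. Section 4 shows that its satisfiability problem is decidable, even with arbitrary tame formulae as atoms. The second is SL(−∗, ls), with unrestricted negation. Section 5 shows that it is PSpace-complete, and that the same holds for quantifier-free SL_pc. Figure 1 lists the results.

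| Logic | Satisfiability | Source |
|---|---|---|
| SL(∗, −∗, ls) | undecidable | [7] |
| SL_pc; tame formulae | Tower-complete | Theorem 3.7, Corollary 3.9 |
| SL_pc with ¬(x ↪ y) allowed in one consequent | undecidable | Theorem 3.10 |
| tame formulae closed under ∧, ∨, ∗, ∃ and septraction | decidable | Theorem 4.3 |
| quantifier-free SL_pc | PSpace-complete | Theorem 5.3 |
| SL(−∗, ls) | PSpace-complete | Theorem 5.5 |

*Figure 1. Summary of the results.*

## 2 Preliminaries

### 2.1 Separation logic with lists and quantifiers

Let PVAR and LOC be countably infinite sets of variables and locations. A *memory state* (s,h) consists of a store s: PVAR → LOC and a heap h, which is a finite partial function from LOC to LOC. The locations in dom(h) are *allocated*, and those in ran(h) ∖ dom(h) are *dangling*. We write h ⊥ h′ if the domains are disjoint, and then h+h′ is the union. We write h ⊑ g if g extends h.

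Formulae are given by

π ::= ⊤ | ⊥ | emp | x = y | x ≠ y | x ↪ y | x ↦ y | ls(x,y) | reach(x,y) | reach⁺(x,y),

φ ::= π | ¬φ | φ ∧ φ | φ ∨ φ | φ ∗ φ | φ −∗ φ | ∃x φ | ∀x φ.

Quantifiers range over LOC. The spatial constructs have the standard meaning in (s,h):

- emp holds if h is empty.
- x ↪ y holds if h(s(x)) = s(y). The atom x ↦ y requires in addition that this is the only cell.
- ls(x,y) holds if h is exactly a possibly empty path from s(x) to s(y) without repeated locations.
- reach(x,y) holds if h contains a path from s(x) to s(y). The atom reach⁺(x,y) requires a non-empty path.
- φ ∗ ψ holds if h = h₁+h₂ with (s,h₁) ⊨ φ and (s,h₂) ⊨ ψ.
- φ −∗ ψ holds if there is no *counterexample*, that is, no h′ ⊥ h with (s,h′) ⊨ φ and (s,h+h′) ⊭ ψ.

In φ −∗ ψ we call φ the *antecedent* and ψ the *consequent*. The *septraction* φ −⊛ ψ abbreviates ¬(φ −∗ ¬ψ).

Throughout, X is a set of q ≥ 1 variables containing all variables, free or bound, of the formulae under discussion. The locations in s(X) are *named*, and the others are *anonymous*. Truth is invariant under permutations of anonymous locations. The image of a heap under such a permutation is a *copy* of it.

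### 2.2 Monadic second-order logic on heaps

A *heap graph* is a finite set of vertices with a partial function on it and some unary predicates. The heap graph G(s,h) has vertices s(X) ∪ dom(h) ∪ ran(h), the function h, and a predicate {s(x)} for each x ∈ X. Components are always weakly connected components. Each has at most one vertex without an outgoing edge. A component is *anonymous* if all its vertices are.

A *forest* is an acyclic heap graph. Its edges go from children to parents, and its *roots* are the vertices without an outgoing edge.

CMSO is monadic second-order logic with atoms |Z| ≡ r (mod p). Let C(0,n) consist of the quantifier-free formulae with moduli at most n. Let C(k+1,n) consist of the Boolean combinations of formulae ∃z₁…z_j θ, where j ≤ n, θ ∈ C(k,n), and each z_i is an individual or set variable. We call k the *depth*. We write A ≡_{k,n} B if A and B agree on C(k,n), and we call the equivalence classes *types*.

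We use the following standard facts [3, 4].

**Proposition 2.1.**

**(I)** Over a finite signature, ≡_{k,n} has finitely many types, and one can compute C(k,n) sentences defining them. If A ≡_{k+1,n} B and ū is a tuple of at most n vertices of A, then (A,ū) ≡_{k,n} (B,v̄) for some v̄.

**(II)** If (A,ū) ≡_{k,n} (B,v̄), then gluing the same structure to A along ū and to B along v̄ gives ≡_{k,n}-equivalent structures. Disjoint union is the case of empty tuples.

**(III)** From a CMSO sentence one can compute a finite commutative monoid (M,+,0), a set Acc ⊆ M and a function δ with the following property. In a forest, define

val(v) = δ(label(v), Σ{val(u) : u is a child of v}),

where label(v) is the set of unary predicates true at v. The forest satisfies the sentence iff the sum of the values of its roots is in Acc.

**(IV)** For a CMSO formula θ(Z₁,…,Z_d), the set of vectors (|Z₁|,…,|Z_d|) arising from heap graphs and sets that satisfy θ is effectively semilinear. In particular, satisfiability over heap graphs is decidable.

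At depth k, these constructions take time bounded by a tower of exponentials of height O(k) in n and the size of the input.

A *cutting* of a heap graph deletes one edge from each cycle, marks its source with a predicate S, and marks its target with a predicate T. The result is a *well-formed* forest: only roots are marked S, and each tree has as many T-marks as S-marks. Every well-formed forest encodes a heap graph, obtained by linking each S-vertex to the T-vertex of its tree. This decoding is MSO-definable.

**Lemma 2.2.** There is a constant k₀ such that every CMSO sentence of depth k is equivalent over heap graphs to a sentence of depth k₀. The latter can be computed in time bounded by a tower of height O(k).

*Proof.* Rewrite the sentence as a sentence about well-formed forests, and apply (III). The new sentence guesses S, T and the sets val⁻¹(m). It then checks that they describe a cutting and an accepting evaluation. A sum in M is determined by the number of summands of each value, counted up to a threshold and modulo a period that are both at most |M|. All the checks therefore have constant depth. ∎

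A formula φ is *regular* if there is a CMSO sentence θ such that (s,h) ⊨ φ iff G(s,h) ⊨ θ. In algorithms, a regular formula is given by such a sentence. We also allow every CMSO sentence θ as an atom [θ], evaluated in the heap graph formed with its own variables. The next lemma is essentially the translation of wand-free formulae from [1].

**Lemma 2.3.** All atoms are regular. Regular formulae are effectively closed under ¬, ∧, ∨, ∗, ∃ and ∀. Each step adds a constant to the depth and at most one exponential to the size.

*Proof.* Atoms and Boolean connectives are immediate. For ∗, guess the domain of the first subheap and interpret the two sentences in the two subgraphs.

For ∃x, a graph G(s[x←ℓ],h) is obtained from G(s,h), up to isomorphism, by adding an isolated vertex, moving the predicate for x to some vertex, and discarding isolated anonymous vertices. The extra vertex is simulated by a case distinction on each quantified variable. ∎

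### 2.3 Positive consequents and decision problems

The formulae φ of SL_pc and its *positive* formulae ψ are defined together:

φ ::= π | [θ] | ¬φ | φ ∧ φ | φ ∨ φ | φ ∗ φ | ∃x φ | ∀x φ | φ −∗ ψ,

ψ ::= π | ψ ∧ ψ | ψ ∨ ψ | ψ ∗ ψ | ∃x ψ | ∀x ψ | φ −∗ ψ.

*Quantifier-free* SL_pc omits ∃, ∀ and [θ]. The logic SL(−∗, ls) consists of all formulae built from emp, =, ↪ and ls with Boolean connectives and −∗. These three logics are closed under Boolean connectives, so validity and entailment reduce to unsatisfiability.

## 3 Decidability of the Satisfiability Problem for SL_pc

We first isolate the semantic property of consequents that the proof needs. Section 3.2 uses it to bound the number of components of a counterexample. Section 3.3 eliminates the wand, and Section 3.4 draws the consequences.

### 3.1 Width and eventual monotonicity

A set A of locations *generates* h if every allocated location is reachable from A in zero or more steps. The *width* wd(h) is the least size of a generating set. Thus a list of any length has width at most one. Let comp(h) be the number of components of h, viewed as a graph on dom(h) ∪ ran(h).

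**Lemma 3.1.** If h ⊥ h′, then

1. comp(h) ≤ wd(h);
2. wd(h+h′) ≤ wd(h) + wd(h′);
3. wd(h) ≤ wd(h+h′) + comp(h′).

*Proof.* The first two inequalities are immediate. For the third, let A generate h+h′, and consider a path from A to a location of dom(h). If the path uses an edge of h′, then the target of the last such edge is in dom(h), and hence is dangling in h′. So A together with the dangling locations of h′ generates h. There are at most comp(h′) such locations. ∎

**Definition 3.2.** A formula ψ is *w-monotone* if (s,h) ⊨ ψ, wd(h) > w and h ⊑ g together imply (s,g) ⊨ ψ. It is *eventually monotone* if it is w-monotone for some w. A formula is *tame* if the consequent of every wand in it is eventually monotone.

This notion covers both exact assertions such as ls(x,y), which have no wide models, and assertions such as reach(x,y), which survive every extension.

### 3.2 Counterexamples with few components

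**Lemma 3.3.** Let φ be regular and let ψ be w-monotone. From φ and w one can compute b such that:

**(I)** every memory state falsifying φ −∗ ψ has a counterexample h′ with comp(h′) ≤ b;

**(II)** φ −∗ ψ is (w+b)-monotone.

*Proof.* Let φ be defined in C(k,n), and let m bound the number of ≡_{k,n}-types. Put c = m+q and b = 2w+c+m.

(I) Suppose that (s,g) ⊨ φ and that G(s,g) has m distinct anonymous components K₁,…,K_m. For 0 ≤ j ≤ m, let A_j be G(s,g) without K_{j+1},…,K_m. Two of these graphs, A_i and A_j with i < j, have the same type. By Proposition 2.1(II), deleting K_{i+1},…,K_j from g preserves φ.

Let g₀ be a counterexample for (s,h). Repeated deletion gives a chain g₀ ⊒ g₁ ⊒ … ⊒ g_e of models of φ, all disjoint from h. Each step removes between 1 and m components, and comp(g_e) ≤ c. Since h+g_j ⊑ h+g₀ and ψ is w-monotone,

(†) if wd(h+g_j) > w, then g_j is a counterexample.

If wd(h+g_e) > w, we take g_e. Otherwise Lemma 3.1 gives comp(h) ≤ wd(h) ≤ w+c. Let j be least with comp(g_j) ≤ b. If j = 0, we take g₀. If j > 0, then comp(g_j) > b−m = 2w+c, and Lemma 3.1 gives

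wd(h+g_j) ≥ comp(g_j) − comp(h) > w.

By (†), g_j is a counterexample.

(II) Let (s,h) ⊨ φ −∗ ψ, wd(h) > w+b and h ⊑ g. Suppose that (s,g) has a counterexample h′. By (I) we may assume comp(h′) ≤ b. Since h′ ⊥ h, we have (s,h+h′) ⊨ ψ. Lemma 3.1 gives wd(h+h′) > w. Hence (s,g+h′) ⊨ ψ, a contradiction. ∎

### 3.3 Eliminating the wand

Let φ and ψ be regular, let ψ be w-monotone, and take b from Lemma 3.3. Choose k ≥ 1 and n ≥ b+q+1 such that both formulae are defined in C(k,n). Let τ₁,…,τ_d be the ≡_{k+1,n}-types. The *census* of (s,h) is the vector in ℕ^d whose i-th entry counts the components of G(s,h) of type τ_i.

A counterexample with at most b components can still share arbitrarily many locations with h. It shares only boundedly many with each single component of h, and this gives the next lemma.

**Lemma 3.4.** Memory states with the same census agree on φ −∗ ψ.

*Proof.* Let h′ be a counterexample for (s,h) with comp(h′) ≤ b. Let K be a component of G(s,h), and let K′ be a component of the other memory state with the same type. We show that a counterexample remains after K is replaced by K′. Replacing the components one at a time then proves the lemma.

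Let ū list the vertices of K that are named or occur in h′. A vertex of K that occurs in h′ is either unallocated in h or dangling in h′. There is at most one vertex of the first kind, and there are at most b of the second. Hence |ū| ≤ q+1+b ≤ n.

By Proposition 2.1(I), (K,ū) ≡_{k,n} (K′,v̄) for some v̄. Rename the vertices of K′ so that v̄ = ū and all its other vertices are fresh. Since k ≥ 1, each vertex of ū is allocated in K iff it is allocated in K′. Also, each variable marks the same vertex in both graphs, or marks none. The replacement therefore gives a memory state (s,h₁) with h₁ ⊥ h′.

The graphs G(s,h+h′) and G(s,h₁+h′) are obtained by gluing one and the same structure along ū to K and to K′. By Proposition 2.1(II), they agree on ψ. So h′ is a counterexample for (s,h₁). ∎

The wand could still compare entries of the census, which CMSO cannot do. Eventual monotonicity excludes this.

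**Lemma 3.5 (Wand elimination).** The formula φ −∗ ψ is effectively regular.

*Proof.* Let D be the set of censuses of memory states that falsify φ −∗ ψ. By Lemma 3.4, a memory state falsifies the wand iff its census is in D.

A CMSO formula with free variables Z₁,…,Z_d can say the following.

- The graph has the form G(s,g), and (s,g) ⊭ ψ.
- There is a split g = h+h′ with (s,h′) ⊨ φ such that, for each i, the set Z_i consists of exactly one vertex from each component of G(s,h) of type τ_i.

By Proposition 2.1(IV), we can therefore write D as a finite union of linear sets a₀ + ℕp₁ + … + ℕp_r. Choose N larger than 1, than w+b, and than every entry of every base vector a₀.

Let a be a census with a_i ≥ N, and let e_i be the i-th unit vector. Each variable marks only one component, so τ_i is a type of anonymous components. Hence a+e_i is also a census. We claim that

a ∈ D iff a+e_i ∈ D.

Every memory state whose census is at least a has width at least N > w+b. By Lemma 3.3(II), if such a state satisfies the wand, it still does so after fresh anonymous components are added. In particular, a ∉ D implies a+e_i ∉ D.

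Conversely, let a ∈ D. Since a_i exceeds the base entries, a linear set containing a has a period p with p_i > 0. All the vectors a+λp are censuses, so p vanishes on the types of components that contain a named location. A state with census a+p can thus be obtained by adding fresh anonymous components to a state with census a+e_i. Since a+p ∈ D, we get a+e_i ∈ D. This proves the claim.

It follows that a census is in D iff its truncation (min(a_i,N))_i is in D. For each j ≤ N, CMSO can say that there are at least j components of type τ_i. A computable Boolean combination of these sentences says that the truncated census is not in D, and so defines φ −∗ ψ. ∎

### 3.4 Decidability results

**Lemma 3.6.** Given a regular ψ, one can decide whether it is eventually monotone. If it is, one can compute w such that ψ is w-monotone.

*Proof.* An inclusion-minimal generating set of h consists of all allocated locations without a predecessor, together with one location from each component that is a bare cycle. Every such set therefore has size wd(h), and being such a set is MSO-definable. Let

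W = { wd(h) : (s,h) ⊨ ψ and (s,g) ⊭ ψ for some s and some g ⊒ h }.

Guessing h inside G(s,g) and applying Proposition 2.1(IV) shows that W is effectively semilinear. The formula ψ is w-monotone iff every element of W is at most w. ∎

**Theorem 3.7.** There is an algorithm that decides whether a given formula is tame and, if so, computes a CMSO sentence defining it. Satisfiability and entailment for tame formulae are Tower-complete.

*Proof.* Process the formula bottom-up, using Lemma 2.3 for all connectives except the wand. At φ −∗ ψ, both arguments have already been translated. Use Lemma 3.6 to test whether ψ is eventually monotone. If it is not, the input is not tame. If it is, apply Lemma 3.5. Finally, decide satisfiability by Proposition 2.1(IV).

For the upper bound, apply Lemma 2.2 to the atoms and after every step. The arguments of each connective then have depth k₀. Every auxiliary formula in Lemmas 3.3–3.6 has depth k₀+O(1). Each connective therefore costs a fixed number of exponentials, and the total time is bounded by a tower whose height is linear in the input.

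For the lower bound, the wand-free fragment already encodes first-order logic on finite words [1]. Satisfiability for that logic is Tower-hard [17]. ∎

**Lemma 3.8.** Every formula of SL_pc is tame, and every positive formula is eventually monotone.

*Proof.* We prove both statements by simultaneous induction. The atoms emp, ↦ and ls have only models of width at most one. The other atoms π are preserved by all extensions.

Let ψ₁ be w₁-monotone and ψ₂ be w₂-monotone. Their conjunction and disjunction are max(w₁,w₂)-monotone. Width does not depend on the store, so ∃x ψ₁ and ∀x ψ₁ are w₁-monotone.

Suppose that h₁+h₂ witnesses ψ₁ ∗ ψ₂ and has width greater than w₁+w₂. By Lemma 3.1, wd(h_i) > w_i for some i, so any further cells can be added to h_i. Hence ψ₁ ∗ ψ₂ is (w₁+w₂)-monotone.

Finally, consider φ −∗ ψ. By induction both arguments are tame and ψ is eventually monotone, so the wand is tame. The antecedent is regular by Theorem 3.7. Lemma 3.3(II) then shows that the wand is eventually monotone. ∎

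**Corollary 3.9.** SL_pc translates effectively into CMSO. Its satisfiability and entailment problems are Tower-complete.

The same induction allows two further kinds of consequent, both of which may contain negation. One is φ ∗ ⊤, which is preserved by all extensions. The other is σ ∧ φ, where σ is a separating conjunction of atoms ↦ and ls. Its models have bounded width.

### 3.5 Negated atoms in one consequent

The restriction to one record field is necessary, because with two fields the first-order logic of points-to atoms is already undecidable [2]. We now show that the restriction on consequents is necessary too. Encoding numbers by predecessors follows [1].

**Theorem 3.10.** If ¬(x ↪ y) is admitted as a positive atom, then satisfiability is undecidable, even for formulae with a single occurrence of −∗.

*Proof.* A *j-star* is a component consisting of j cells without predecessors that point to one unallocated centre. We use three first-order formulae over ↪ and =.

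- σ says that every component is a 2-star or a 4-star.
- μ says that the heap is injective.
- ν says that every component consists of a 2-star, a 4-star, and an edge from the first centre to the second.

In negation normal form, ¬ν is an admissible consequent. On models of σ, the formula μ −∗ ¬ν holds iff the numbers of 2-stars and 4-stars differ. If the numbers are equal, matching the centres gives a counterexample. Conversely, an injective extension raises each in-degree by at most one. If the result satisfies ν, its vertices of in-degree 2 and 5 are therefore exactly the centres of the original 2-stars and 4-stars, and there are equally many of each.

We reduce from an undecidable tiling problem: given a finite set of Wang tiles, decide whether they tile some rectangle with a white border (see [9]). Write a tiling row by row as a word a₁…a_n over {1,…,t}, where a letter specifies a tile and whether it ends a row. Encode the word by a path ℓ₁ → … → ℓ_n, with ℓ_n unallocated and with 5a_i further cells pointing to each ℓ_i. Name the two ends of the path by variables. First-order formulae over ↪ and reach can say that the heap is such a code, and can express every first-order property of the word.

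Consider positions x₁ ≤ x₂ < y₁ ≤ y₂. Let ρ say that the whole path is present and that the number of predecessor-free cells pointing to each position is at most 5t and is congruent modulo 5 to

- 3 on [x₁,x₂],
- 1 on [y₁,y₂],
- 0 elsewhere.

A code can be split according to ρ ∗ σ. In every such split, the second part has one 2-star for each position of the first interval, one 4-star for each position of the second, and nothing else. Hence

Diff = ρ ∗ (σ ∧ (μ −∗ ¬ν))

holds iff the two intervals have different lengths.

The horizontal and border conditions are first-order. We add one universally quantified condition. Whenever x₁ and y₁ begin consecutive rows and x₂ and y₂ lie in those rows, either Diff holds, or the letters at x₂ and y₂ are vertically compatible and agree on ending a row. This forces equal row lengths and vertical compatibility. The resulting formula is satisfiable iff a tiling exists. ∎

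## 4 Decidability with Septraction

*Existential formulae* are given by

E ::= φ | E ∧ E | E ∨ E | E ∗ E | E −⊛ E | ∃x E,

where φ is tame. They include the fragment of [18], in which φ is a literal and there are no quantifiers. They need not be regular: the formula σ ∧ (μ −⊛ ν) from Section 3.5 compares two cardinalities. We therefore add cardinality constraints to CMSO, in the manner of Klaedtke and Rueß [12].

### 4.1 Counting descriptions

For finite sets Z̄ of locations, let G(s,h,Z̄) be G(s,h) with the elements of Z̄ added as vertices and the sets added as predicates. A *counting description* consists of a CMSO sentence θ and a Presburger formula γ. It defines the memory states (s,h) for which some Z̄ satisfies

G(s,h,Z̄) ⊨ θ and γ(|Z₁|,…,|Z_d|).

Emptiness is decidable, by Proposition 2.1(IV) and the decidability of Presburger arithmetic. The formulae θ and γ can share any fixed finite amount of information, since both can test whether an auxiliary set is empty.

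We use the following characterisation of derivations [10, 19].

**Proposition 4.1.** Assign a multiplicity to each rule of a context-free grammar. A derivation from the start symbol to a terminal word with exactly these multiplicities exists iff:

**(a)** each nonterminal is rewritten as often as it is produced, where the start symbol counts as produced once initially;

**(b)** each rewritten nonterminal is reachable from the start symbol through rules of positive multiplicity.

### 4.2 Completing a heap graph

A *completion* of a heap graph H extends its partial function and keeps its vertices and predicates.

**Lemma 4.2.** From a CMSO sentence θ one can compute a CMSO formula θ′(Ȳ) and a Presburger formula γ′ with the following property. A heap graph H has a completion satisfying θ iff there are sets Ȳ of vertices such that H ⊨ θ′(Ȳ) and the sizes of Ȳ satisfy γ′.

*Proof. Step 1: removing cycles.* Let h be the function of H. Cut a completion by choosing on each cycle a new edge whenever the cycle has one. The cut edges of h are then exactly one per cycle of h. It follows that H has a completion satisfying θ iff there are sets S and T such that:

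- S ∩ dom(h) consists of one vertex from each cycle of h, and h maps these vertices into T;
- the marked forest obtained from H by deleting the edges leaving S has an acyclic, well-formed completion that encodes a model of θ.

For the converse direction, note that for u ∈ S ∩ dom(h), the vertex h(u) is marked T and lies in the tree of u. Decoding therefore restores the edge from u to h(u).

The sets S and T can be included in Ȳ. So it suffices to treat acyclic completions of a forest H.

*Step 2: forests.* Take M, δ and Acc from Proposition 2.1(III). Guess m₀ ∈ Acc and two maps val and β from the vertices to M. The value β(v) is meant to be the sum over the new children of v. Check in CMSO that every vertex v satisfies

val(v) = δ(label(v), β(v) + Σ{val(u) : u is a child of v in H}).

It remains to express that some roots of H can be given parents, without creating a cycle, so that the values of the new children of each v sum to β(v) and the values of the remaining roots sum to m₀.

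Form a grammar with nonterminals A_m and B_m for m ∈ M, and with start symbol B_{m₀}. It has the fixed rules

B₀ → ε and B_{m+m′} → B_m A_{m′} for all m, m′ ∈ M.

For each tree K of H, with root r and vertices v₁,…,v_j, it has a further rule

ρ_K: A_{val(r)} → B_{β(v₁)} … B_{β(v_j)}.

The required choice of parents exists iff there is a derivation of ε that uses each ρ_K exactly once. Indeed, in such a derivation the symbol belonging to a vertex v expands into symbols A_m whose indices sum to β(v). The rules ρ_K that rewrite these symbols name the trees attached to v. No cycle arises, because a derivation is a tree. Conversely, an acyclic choice of parents gives such a derivation, starting from the remaining roots.

Now apply Proposition 4.1. Condition (a) is a linear system in the multiplicities of the fixed rules, the numbers of roots of each value, and the sizes of the sets β⁻¹(m). Condition (b) depends only on m₀, on which fixed rules are used, and on the relation

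R = { (val(r), β(v)) : v is a vertex of the tree with root r } ⊆ M².

The relation R is MSO-definable and can be passed to γ′. So γ′ can quantify over the multiplicities of the fixed rules and check both conditions. ∎

**Theorem 4.3.** Satisfiability is decidable for existential formulae, and in particular for the fragment of [18]. So is entailment E ⊨ φ, where E is existential and φ is tame.

*Proof.* We compute a counting description by induction. Tame formulae are covered by Theorem 3.7.

For ∧, ∨, ∗ and ∃, keep the auxiliary predicates of the arguments separate, and interpret each CMSO sentence in the subgraph it describes. One more set records the chosen disjunct, the domain of the first subheap, or the new value of the variable.

For E₁ −⊛ E₂, let the descriptions be (θ_i,γ_i), with predicates Z̄_i. Add a predicate required to equal dom(h), and one more set that supplies the locations of the extension h′. On a completion with function h+h′, a CMSO sentence can say that

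G(s,h′,Z̄₁) ⊨ θ₁ and G(s,h+h′,Z̄₂) ⊨ θ₂.

Apply Lemma 4.2 to this sentence and add the constraint γ₁ ∧ γ₂. This is correct because a completion leaves the sets Z̄_i unchanged.

Finally, E ⊨ φ iff the existential formula E ∧ ¬φ is unsatisfiable. ∎

## 5 Decision Procedures in PSpace for Quantifier-Free Fragments

In this section the store is fixed and omitted. Two heaps are *apart* if they share no anonymous location.

### 5.1 Positive consequents

We show that a wand with a quantifier-free positive consequent only needs to be tested on extensions that are apart from the current heap. Pagel and Zuleger [15] impose this condition through their semantics. They prove agreement with the standard semantics on a fragment with septraction that has neither −∗ nor ⊤.

Let h[d←ℓ] be obtained from h by changing every stored value d into ℓ.

**Lemma 5.1.** Let ψ be a positive formula of quantifier-free SL_pc.

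**(I)** If h ⊨ ψ and d is anonymous and unallocated in h, then h[d←ℓ] ⊨ ψ for every ℓ.

**(II)** If h falsifies φ −∗ ψ, then it has a counterexample apart from h.

*Proof.* (I) We use induction on ψ. Models of emp, ↦ and ls have no anonymous dangling location. A path between named locations cannot visit d, which settles the other atoms. The cases of ∧, ∨ and ∗ are immediate.

Suppose h ⊨ φ −∗ ψ₁, and let h′ ⊨ φ be disjoint from h[d←ℓ]. For a fresh d′, the heap h[d←d′] is a copy of h disjoint from h′. Hence h[d←d′]+h′ ⊨ ψ₁. By induction we may change d′ into ℓ, which gives h[d←ℓ]+h′ ⊨ ψ₁.

(II) Let h′ be a counterexample. Each anonymous location shared by h and h′ is unallocated in one of them. Rename it in that heap into a fresh location. This gives copies h₁ and h₁′ that are apart, and h+h′ is recovered from h₁+h₁′ by the operations in (I). So h₁+h₁′ ⊭ ψ. A permutation of anonymous locations that maps h₁ to h gives the result. ∎

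We now use the equivalence ≈_α of [7, Section 4], in its description by support graphs. The *core* of a heap consists of the cells on non-empty paths between named locations. A location is *labelled* if it is named or has two predecessors in the core. The anonymous labelled locations are exactly the anonymous meet-points of [7]. The core splits into paths between consecutive labelled locations.

For α ≥ 1, we have h ≈_α g iff all of the following hold.

- The same named locations are allocated in h and g.
- A bijection between the labelled locations fixes the named ones, preserves these paths, and preserves their numbers of inner locations up to threshold α.
- The numbers of anonymous allocated locations outside the core agree up to threshold α.

All atoms π are invariant under ≈₁. The following facts are proved in [7, Section 4].

**Proposition 5.2.** If h₁+h₂ ≈_{α₁+α₂} g, then g = g₁+g₂ for some g₁ ≈_{α₁} h₁ and g₂ ≈_{α₂} h₂. Every heap is ≈_α-equivalent to one with at most (q²+q)(α+1)+α cells.

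**Theorem 5.3.** Satisfiability and entailment for quantifier-free SL_pc are PSpace-complete.

*Proof.* Suppose that h and h′ are disjoint and apart. A path of h+h′ can pass from one heap to the other only at a named location. So the core of h+h′ is the union of the two cores, no new labelled locations arise, and the numbers of remaining locations add. Consequently, if g ≈_α h and g′ ≈_α h′ are apart, then g ⊥ g′ and g+g′ ≈_α h+h′.

Let α(φ) be 1 for atoms. For ∗ take the sum over the arguments, and for every other connective take the maximum. We show by induction that φ is invariant under ≈_{α(φ)}. The Boolean cases are immediate, and the case of ∗ is Proposition 5.2.

For a wand with parameter α, suppose that h ≈_α g and that h falsifies the wand. By Lemma 5.1, h has a counterexample h′ apart from it. Choose g′ ≈_α h′ apart from g, with at most (q²+q)(α+1)+α cells. By the first paragraph and the induction hypothesis, g′ is a counterexample for g.

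Taking g = h shows that counterexamples of polynomial size suffice. We can therefore guess a memory state of polynomial size and evaluate the formula recursively, enumerating splits and small extensions up to renaming. Each wand adds polynomially many cells, so polynomial space suffices. Hardness holds already without the wand [2]. ∎

### 5.2 The logic SL(−∗, ls)

Negation is now unrestricted. Without ∗, however, the atom ls can only be applied to a whole heap, and it fails on every extension of a heap that has a cycle or a merge.

Call a heap *linear* if it is injective and acyclic. Cutting its paths at the named locations divides it into *segments*. A segment is *free* if both its ends are anonymous, and fr(h) is the number of free segments. There are at most 2q other segments. The *profile* of a linear heap records, for each non-free segment, its source, its target, and whether its length is 1. Anonymous ends are recorded only as being anonymous.

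The *view* of any heap records which named locations are allocated and which atoms x ↪ y hold. A profile determines the view. The views of two disjoint heaps determine the view of their union.

For 1 ≤ t ≤ ∞, write h ∼_t g if one of the following holds.

- Both heaps are non-linear and have the same view.
- Both heaps are linear, have the same profile, and satisfy min(t,fr(h)) = min(t,fr(g)).

The atoms of SL(−∗, ls) are invariant under ∼₁. For finite t, every ∼_t-class contains a heap with at most 4q+t cells.

**Lemma 5.4.** Let t₁,t₂ ≥ 1 and t = t₁+t₂+4q. If h ∼_t g and h′ ⊥ h, then there is g′ ⊥ g with

g′ ∼_{t₁} h′ and g+g′ ∼_{t₂} h+h′.

If h ∼_∞ g, then g′ can be chosen to be a copy of h′.

*Proof.* If h or h′ is non-linear, take a copy g′ of h′ apart from g. Both unions are non-linear and have the same view. From now on, h, g and h′ are linear.

*Step 1: fr(g) = fr(h).* Pair the segments of h with those of g according to the profile.

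Suppose first that h+h′ is injective. Each shared anonymous location is then the source of a segment in one heap and the target of a segment in the other. Take a copy g′ of h′ that shares the corresponding ends with g, and no other anonymous location. The two unions differ only in the lengths of the segments contributed by h and g. So one is linear iff the other is, and in that case they have equally many free segments. They also have the same profile. Indeed, a non-free segment of a union has length 1 iff it is a single non-free segment of length 1 from one of the two heaps.

Suppose next that some location v has a predecessor in both h and h′. If v is named, take g′ apart from g. Otherwise v lies in a segment of h, and we choose a location v′ in the corresponding segment of g as follows.

- If v is the target, let v′ be the target.
- If v is an inner location, then it is unallocated in h′. Let v′ be the target if the segment is free, and an inner location otherwise.

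Take a copy g′ of h′ in which v becomes v′ and which shares no other anonymous location with g. Then g′ ⊥ g, and the union is again non-injective.

*Step 2: changing the number of free segments.* We modify the pair (h,h′) while preserving the profile of h, the ∼_{t₁}-class of h′ and the ∼_{t₂}-class of the union. We show that fr(h) can be increased by one if fr(h) ≥ t, and decreased by one if fr(h) > t. Repeating this until fr(h) = fr(g), and then applying Step 1, proves the lemma.

*Case 1: h+h′ is non-linear.* To increase fr(h), add a fresh free segment. To decrease it, distinguish three situations.

- The union is non-injective. At most one free segment of h is needed to witness this, so delete another.
- The union is injective and has a cycle that avoids some free segment of h. Delete that segment.
- The union is injective and a cycle enters a free segment of h. Then h′ has an anonymous dangling location. Replace h′ by a copy in which this location is the target of a free segment of h and no other anonymous location is shared. This leads to the first situation.

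*Case 2: h+h′ is linear.* Each segment of the union is an alternating word over two letters: a for a segment of h, and b for a segment of h′. Call the word free if the segment of the union is free. All letters of free words, and all inner letters of other words, stand for free segments. Each edit below inserts or deletes only such letters, and preserves alternation and all three profiles.

We first increase fr(h). If there are at least t₂ free words, add the free word a. Otherwise there are fewer than t₂+2q words. Each has at most one more a than b, and at most 2q letters b are non-free. Hence

fr(h′) ≥ fr(h) − t₂ − 4q ≥ t₁.

There are more letters a than words, so some word has length at least two. Insert ab or ba, whichever preserves alternation, after its first letter. This increases both fr(h) and fr(h′) by one.

We now decrease fr(h). If a free word of length at least two begins or ends with a, delete that letter. If more than t₂ free words equal a, delete one of them.

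In the remaining situation, more than t₁+4q letters a occur in non-free words and in free words that begin and end with b. There are thus more than t₁+2q letters b, so fr(h′) > t₁. Moreover, either a free word begins with bab, or one of the at most 2q non-free words contains three letters a. In the first case delete the initial ba. In the second delete two adjacent inner letters. This decreases both fr(h) and fr(h′) by one. ∎

**Theorem 5.5.** The satisfiability problem for SL(−∗, ls) is PSpace-complete.

*Proof.* Let t(φ) be 1 for atoms, and take the maximum for Boolean connectives. Put t(φ −∗ ψ) = t(φ)+t(ψ)+4q. By Lemma 5.4 and induction, every formula φ is invariant under ∼_{t(φ)}. The number t(φ) is polynomial in the size of φ.

Let h have c cells, and let h′ be a counterexample to φ −∗ ψ for h. Put

T = max(t(φ), c+1+t(ψ)+4q),

and choose g′ ∼_T h′ with at most 4q+T cells. Apply Lemma 5.4 with the roles of the two heaps exchanged. It gives g ⊥ g′ with g ∼_{c+1} h and g+g′ ∼_{t(ψ)} h+h′. Since h has at most c segments when it is linear, g ∼_∞ h. By the last statement of the lemma, some copy of g′ is then a counterexample for h.

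To decide satisfiability, guess a small memory state and evaluate the formula recursively. On entering a subformula χ, replace the current heap by a ∼_{t(χ)}-equivalent heap with at most 4q+t(χ) cells. At a wand, enumerate the extensions with at most 4q+T cells, up to renaming. This uses polynomial space.

For hardness, take a closed quantified Boolean formula over p₁,…,p_n, written with ¬, ∧ and ∀, in which each variable is quantified once. Let alloc(x) be (x ↪ x) −∗ ⊥. Translate p_i as x_i ↪ y. Translate ∀p_i χ as

(alloc(x_i) ∧ ⋀_{j≠i} ¬alloc(x_j)) −∗ χ′,

where χ′ is the translation of χ. Conjoin the result with emp and with the condition that the x_i are pairwise distinct. This formula is satisfiable iff the Boolean formula is true. ∎

## 6 Conclusion

On heaps with one record field, the magic wand can be combined with lists, quantifiers and arbitrary CMSO predicates in a decidable logic, without changing its semantics. It suffices that consequents are eventually monotone, and positive consequents always are. The undecidability of SL(∗, −∗, ls) needs both the separating conjunction and negation in a consequent: removing either one gives a PSpace-complete logic.

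Section 4 decides satisfiability for the fragment of [18], but does not determine its exact complexity. It also leaves open entailment between two formulae of that fragment. For existential formulae in general, entailment is undecidable. To see this, note that in Theorem 3.10 the failure of the vertical condition can be written with ρ ∗ (σ ∧ (μ −⊛ ν)) under existential quantifiers, and the remaining conditions entail this failure iff no tiling exists.
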